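\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calU}{\mathcal{U}}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Daug}{Daug}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\begin{document}

\title[A Schur space with the Daugavet property]
{A short construction of a Schur space with the Daugavet property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kadets and Werner found a subspace of $L_1$ which has the Schur and the
Daugavet property and whose unit ball is precompact in measure. We give a
short proof of their theorem. The inductive construction is replaced by an
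infinite tensor product of finite-dimensional spaces spanned by skewed stable
random variables. We also recover their result on ultraproducts.
\end{abstract}

\maketitle

\section{Introduction}

The \textit{Daugavet property} of a Banach space $X$ is the requirement that
$$
\|\Id+T\|=1+\|T\|
$$
for all operators $T\colon X\to X$ of rank one. The model examples are
$C[0,1]$ and $L_1[0,1]$; see \cite{KSSW} for the general theory. Both
contain $\ell_2$, so neither has the \textit{Schur property}, which demands
that weakly null sequences be norm null.

Kadets and Werner \cite[Th.~2.5]{KW} showed that the two properties are
nevertheless compatible, by refining a construction of Bourgain and Rosenthal
\cite{BR}. Their example is a subspace of $L_1$ whose unit ball is precompact
in measure. This feature has recently been used by Baudier \cite{Bau} in the
study of asymptotic convexity.

The proof in \cite{KW} rests on Lemmas~5.26 and~5.27 of \cite{BL}; a
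self-contained version appears in \cite{OAI}. The full argument has three
layers. First, one proves upper and lower estimates for linear combinations of
independent positive variables with heavy tails. Second, one multiplies a net
in the sphere of a finite-dimensional space by such variables, and shows that
the enlarged unit ball stays close in measure to the old one. Third, one
iterates this enlargement, choosing the net and the variables at each stage
according to the space built so far.

We shorten the argument in two ways. The first is to give up positivity and
use totally skewed stable variables. The tail estimates are then replaced by
two identities, \eqref{eq:square} and \eqref{eq:ratio}. The second is to
include \emph{all} products of the multipliers, that is, to take a tensor
product. A function in this space obeys the one-variable estimate in each
coordinate separately, and a telescoping sum yields precompactness. No
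dimension enters that sum, so all parameters can be fixed in advance. The
nets, the enlargement lemma and the recursion are no longer needed.

Several ideas are borrowed. Multiplying by independent variables that are
small in measure but average to $\eins$, and deducing the Schur property from
precompactness, come from \cite{BR}; the underlying phenomenon is that of
Roberts' needle points \cite{Rob}. That such multipliers produce the Daugavet
property is the observation of \cite{KW}. Symmetrisation and comparison with
the $\ell_p$-norm of the coefficients are used in \cite{OAI}. Stable variables
with $p\to1$ occur in related examples of Godefroy, Kalton and Li
\cite{GKL1}, \cite{GKL2}. Replacing one coordinate at a time is familiar from
Lindeberg's method and the Efron--Stein inequality.

Section~2 contains the construction and proves all assertions of
\cite[Th.~2.5]{KW} for the new space. Section~3, which is not needed for this,
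derives the consequences for ultraproducts.

Scalars may be real or complex, and $B(X)$ and $S(X)$ stand for the closed
unit ball and the unit sphere of $X$. Besides the law of large numbers and the
theorems of Vitali and Dunford--Pettis, Section~2 uses only the classical
existence of the totally skewed stable laws, in the following form; see
\cite[Section~1.2, especially Prop.~1.2.12]{ST}.

\begin{lemma}\label{lem:stable}
For $1<p<2$ there is a real integrable random variable $\xi$ with mean $0$
such that $\mathbb{E}\,e^{-\lambda\xi}=e^{\lambda^p}$ for all $\lambda\ge0$.
\end{lemma}

This is an instance of the L\'evy--Khintchine formula, since by scaling
$\int_0^\infty(e^{-\lambda x}-1+\lambda x)x^{-1-p}\,dx$ is a positive multiple
of $\lambda^p$. If $\xi_1,\dots,\xi_m$ are independent copies of $\xi$ and
$a_j\ge0$, then
\begin{equation}\label{eq:stable}
\sum_j a_j\xi_j \quad\text{has the same distribution as}\quad
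\Bigl(\sum_j a_j^p\Bigr)^{1/p}\xi,
\end{equation}
because the two Laplace transforms coincide.

\section{The example as a tensor product}

All measures below are probability measures, and $\|f\|$ is the $L_1$-norm
of~$f$. As in \cite{KW}, convergence in measure is metrised by
$$
d(f,g)=\inf\bigl\{\eps>0\colon \mu\{|f-g|\ge\eps\}\le\eps\bigr\}.
$$
It is easier to compute with
$$
\rho(f)=\int|f|^{1/2}\,d\mu.
$$
This functional is subadditive, and the inequalities of Cauchy--Schwarz and
Markov give
$$
\rho(f)\le\|f\|^{1/2},\qquad d(f,g)\le\rho(f-g)^{2/3}.
$$

The first lemma supplies the factors of the tensor product.

\begin{lemma}\label{lem:factor}
For every $0<\delta\le1$ there are $f_1,\dots,f_m\in L_1[0,1]$ such that:
\begin{enumerate}
\item $\|f_j\|=1$ and $\rho(f_j)\le\delta$ for all $j$.
\item $\|\eins-m^{-1}\sum_{j=1}^m f_j\|\le\delta$.
\item Every $g\in\lin\{\eins,f_1,\dots,f_m\}$ satisfies
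$$
\int_0^1\!\!\int_0^1|g(s)-g(t)|^{1/2}\,ds\,dt\le\delta\|g\|^{1/2}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Realise the variable $\xi$ of Lemma~\ref{lem:stable} on $[0,1]$ and put
$\varphi=\eins+\xi$. Then $\int\varphi=1$ and
$\int e^{-\lambda\varphi}=e^{\lambda^p-\lambda}$. Expanding the square, we get
\begin{equation}\label{eq:square}
\int(e^{-\varphi}-1)^2=e^{2^p-2}-1\longrightarrow0
\qquad\text{as }p\downarrow1.
\end{equation}
Hence $\varphi\to0$ in measure. The negative part of $\varphi$ satisfies
$\varphi^-\le|e^{-\varphi}-1|$, so \eqref{eq:square} also gives
$\|\varphi\|=1+2\|\varphi^-\|\to1$. In particular the functions
$|\varphi|^{1/2}$ stay bounded in $L_2$, and $\rho(\varphi)\to0$ by Vitali's
theorem. Fix $p$ such that
$$
1\le\|\varphi\|<1+\delta,\qquad\rho(\varphi)\le\delta/8.
$$

Let $\varphi_1,\varphi_2,\dots$ be independent copies of $\varphi$ on $[0,1]$
and put $f_j=\varphi_j/\|\varphi\|$. Then (a) holds. By the law of large
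numbers the averages of the $f_j$ converge in $L_1$ to the constant
$1/\|\varphi\|$, so (b) holds for large $m$.

For (c), write $\tilde g(s,t)=g(s)-g(t)$. Let $g=c+\sum_j a_j\varphi_j$ with
real coefficients, so that $\tilde g=\sum_j a_j\tilde\varphi_j$. The
$\tilde\varphi_j$ are independent and symmetric; hence the signs of the $a_j$
do not affect the distribution of $\tilde g$. By \eqref{eq:stable},
$\tilde g$ is distributed like a multiple of $\tilde\varphi$, and therefore
\begin{equation}\label{eq:ratio}
\rho(\tilde g)\,\|\tilde\varphi\|^{1/2}
=\rho(\tilde\varphi)\,\|\tilde g\|^{1/2}.
\end{equation}
Here $\rho(\tilde\varphi)\le2\rho(\varphi)\le\delta/4$ and
$\|\tilde g\|\le2\|g\|$. Moreover,
$\int_0^1\tilde\varphi(s,t)\,dt=\varphi(s)-1$, whence
$$
\|\tilde\varphi\|\ge\|\varphi-\eins\|\ge\rho(\varphi-\eins)^2
\ge(1-\rho(\varphi))^2\ge\tfrac12.
$$
Thus $\rho(\tilde g)\le\frac\delta2\|g\|^{1/2}$. For complex $g$, add the
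estimates for its real and imaginary parts.
\end{proof}

We can now define the space. Take any positive numbers
$1\ge\eps_0\ge\eps_1\ge\dots$ tending to $0$, and put
$\delta_n=2^{-n}(\eps_n/2)^8$ for $n\ge1$. Let $f_{n,1},\dots,f_{n,m_n}$ be
given by Lemma~\ref{lem:factor} for $\delta=\delta_n$. We regard them as
everywhere defined Borel functions and set
$$
V_n=\lin\{\eins,f_{n,1},\dots,f_{n,m_n}\}.
$$
Equip $\Omega=[0,1]^{\N}$ with the product Lebesgue measure $\mu$. In
$L_1(\mu)$ let $E_0=\lin\{\eins\}$ and
$$
E_N=\lin\bigl\{g_1(t_1)\cdots g_N(t_N)\colon g_n\in V_n\bigr\},
\qquad E=\overline{\bigcup_N E_N}.
$$
The $E_N$ are finite-dimensional, and they increase because $\eins\in V_n$.

The next lemma says that, as far as $\rho$ can tell, these functions hardly
depend on their late coordinates.

\begin{lemma}\label{lem:freeze}
Let $M>N\ge0$ and $h\in B(E_M)$. For $t\in\Omega$ define $h_t\in E_N$ by
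$h_t(s)=h(s_1,\dots,s_N,t_{N+1},\dots,t_M)$. Then
$$
\int_\Omega\rho(h-h_t)\,d\mu(t)\le\sum_{n>N}\delta_n.
$$
\end{lemma}

\begin{proof}
On $\Omega\times\Omega$ consider the functions
$$
H_n(s,t)=h(s_1,\dots,s_n,t_{n+1},\dots,t_M),\qquad N\le n\le M.
$$
The integral in question equals $\rho(H_M-H_N)$, so it suffices to show that
$\rho(H_n-H_{n-1})\le\delta_n$ for $N<n\le M$. If all variables other than
$s_n$ and $t_n$ are fixed, then $H_n-H_{n-1}=g(s_n)-g(t_n)$, where
$$
g=h(s_1,\dots,s_{n-1},\,\cdot\,,t_{n+1},\dots,t_M)\in V_n.
$$
By Fubini's theorem the mean of $\|g\|$ over the fixed variables is
$\|h\|\le1$. Hence the mean of $\|g\|^{1/2}$ is at most $1$ as well, and
integrating Lemma~\ref{lem:factor}(c) gives the claim.
\end{proof}

\begin{thm}\label{th:main}
For the space $E$ just defined, the following hold.
\begin{enumerate}
\item $E$ has the Daugavet property.
\item Given $N\ge0$ and $f\in B(E)$, some $g\in B(E_N)$ satisfies
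$d(f,g)<\eps_N$. In particular, $B(E)$ is precompact in measure.
\item $E$ has the Schur property.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $Ty=x^*(y)x$ with $x^*\in S(E^*)$ and $x\in E$. Fix $N$ and
$u\in S(E_N)$. For $n>N$ the functions $v_{n,j}(t)=u(t)f_{n,j}(t_n)$ lie in
$E_n$. Since $u$ does not depend on $t_n$, Lemma~\ref{lem:factor} gives
$$
\|v_{n,j}\|=1,\qquad\rho(v_{n,j})\le\delta_n,\qquad
\Bigl\|u-\frac1{m_n}\sum_j v_{n,j}\Bigr\|\le\delta_n.
$$
By the last inequality one of these functions, call it $v_n$, satisfies
$\|Tv_n\|\ge\|Tu\|-\delta_n\|T\|$. From $|Tv_n|\le|x|$ and the scalar
inequality
\begin{equation}\label{eq:min}
|a+b|\ge|a|+|b|-2\min\{|a|,|b|\}
\end{equation}
we obtain
$$
\|\Id+T\|\ge\|v_n+Tv_n\|
\ge1+\|Tv_n\|-2\int_\Omega\min\{|v_n|,|x|\}\,d\mu.
$$
As $v_n\to0$ in measure, the integral tends to $0$ by dominated convergence.
Hence $\|\Id+T\|\ge1+\|Tu\|$. The vectors $u$ considered are dense in $S(E)$,
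so $\|\Id+T\|=1+\|T\|$.

(b) Put $r=(\eps_N/2)^2\le\frac14$; then $\sum_{n>N}\delta_n\le r^4$. Choose
$M>N$ and $h\in B(E_M)$ with $\rho(f-h)\le r$. Since
$\int\|h_t\|\,d\mu(t)=\|h\|\le1$, Lemma~\ref{lem:freeze} shows that
$$
\|h_t\|+r^{-2}\rho(h-h_t)\le1+r^2
$$
holds on average, and hence for some $t$. For this $t$ the function
$g=h_t/(1+r^2)$ belongs to $B(E_N)$, and $\|h_t-g\|\le r^2$. Consequently
\begin{align*}
\rho(f-g)&\le\rho(f-h)+\rho(h-h_t)+\rho(h_t-g)\\
&\le r+r^2(1+r^2)+r<4r=\eps_N^2,
\end{align*}
and so $d(f,g)<\eps_N$. Precompactness follows because each $B(E_N)$ is
compact and $\eps_N\to0$.

(c) A weakly null sequence in $B(E)$ is uniformly integrable by the
Dunford--Pettis theorem. By (b), each of its subsequences has a further
subsequence that converges in measure. By Vitali's theorem the latter
converges in norm, necessarily to $0$. Thus the whole sequence is norm null.
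\end{proof}

Corollaries~2.6 and~2.7 of \cite{KW} follow as they do there. By the Schur
property all reflexive subspaces of $E$ are finite-dimensional, and $T=-\Id$
is a Dunford--Pettis operator on $E$ with $\|\Id+T\|\ne1+\|T\|$.

\section{Ultraproducts and the uniform Daugavet property}

For $x,y\in S(X)$, consider the distance from $y$ to the set of convex
combinations of $n$ vectors $z\in S(X)$ with $\|x+z\|\ge2-\eps$. Its supremum
over $x$ and $y$ is denoted by $\Daug_n(X,\eps)$. The \textit{uniform Daugavet
property} means that $\lim_n\Daug_n(X,\eps)=0$ for each $\eps>0$. Fix a free
ultrafilter $\calU$ on $\N$. By \cite[Th.~6.2]{BKSW}, $X$ has the uniform
Daugavet property exactly when its ultrapower $X^{\calU}$ has the Daugavet
property.

Let $X_k$ be the space of Theorem~\ref{th:main} for a sequence with
$\eps_0=1/k$, and let $Z=(X_k)_{\calU}$ be the ultraproduct of these spaces.
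We write $\eins$ also for the class of $(\eins,\eins,\dots)$ in $Z$. The
estimates in the proof of \cite[Th.~3.3]{KW} take the following exact form
in~$Z$.

\begin{lemma}\label{lem:summand}
There is a linear functional $c$ on $Z$ with $c(\eins)=1$ and
$$
\|z\|=|c(z)|+\|z-c(z)\eins\|\qquad\text{for all }z\in Z.
$$
\end{lemma}

\begin{proof}
By Theorem~\ref{th:main}(b) with $N=0$, each element of $B(X_k)$ is within
$d$-distance $1/k$ of a constant of modulus at most $1$. Hence every bounded
sequence $z_k\in X_k$ converges in measure along $\calU$ to a constant $c$.
This constant depends linearly on the sequence and vanishes if
$\lim_{\calU}\|z_k\|=0$, so it defines a linear functional on $Z$. By
\eqref{eq:min},
$$
0\le|c|+\|z_k-c\eins\|-\|z_k\|\le2\int_\Omega\min\{|c|,|z_k-c|\}\,d\mu,
$$
and the right-hand side tends to $0$ along $\calU$.
\end{proof}

This yields Theorem~3.3 of \cite{KW}.

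\begin{thm}
Let $X$ be the $\ell_1$-sum of the spaces $X_k$.
\begin{enumerate}
\item For each $n$ there is a $k$ with $\Daug_n(X_k,\frac14)\ge\frac12$.
\item $X$ has the Daugavet property, whereas $X^{\calU}$ does not. Thus $X$
fails the uniform Daugavet property.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Suppose this fails for some $n$. Take $x=-\eins$ and $y=\eins$ in each
$X_k$ and pass to the ultraproduct. We get $z_1,\dots,z_n\in S(Z)$ with
$\|z_i-\eins\|\ge\frac74$ and a convex combination $z$ of them with
$\|\eins-z\|\le\frac12$. By Lemma~\ref{lem:summand},
$$
1<\|z_i-\eins\|=|c(z_i)-1|+1-|c(z_i)|.
$$
Hence $\re c(z_i)<\frac12$ for all $i$, and
$\|\eins-z\|\ge|1-c(z)|>\frac12$, a contradiction.

(b) The Daugavet property passes to $\ell_1$-sums \cite{Woj}, so $X$ has it.
Write $X=X_k\oplus_1Y_k$, where $Y_k$ is the sum of the other summands. Then
$X^{\calU}=Z\oplus_1(Y_k)_{\calU}$. On this space $P(z,y)=(c(z)\eins,0)$
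defines an operator of rank one, and Lemma~\ref{lem:summand} gives $\|P\|=1$
and $\|\Id-P\|\le1$.
\end{proof}

\end{document}
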